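\documentclass[11pt,twoside]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\BA}{{\mathbf B}A}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\qedsymbol}{\vrule height5pt width5pt depth0pt}

\title[Derived invariance of K\"ulshammer maps]{Derived invariance of the
higher K\"ulshammer maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional symmetric algebra, the base field being
perfect of characteristic $p>0$. Zimmermann defined maps
$\kappa_n^{(m)}:HH_{p^nm}(A)\to HH_m(A)$ by transposing the $p^n$-th
cup power, and proved that standard derived equivalences preserve them.
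We give a short proof of this theorem. A two-sided tilting complex supplies
bimodule resolutions of the two algebras for which the two Hochschild chain
complexes coincide. The two maps $\kappa_n^{(m)}$ are then defined by
the same equation.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ and $B$ be finite dimensional algebras over a field $k$.
To tell the derived categories $D^b(A)$ and $D^b(B)$ apart one needs
invariants. Hochschild cohomology (Rickard \cite{Ri}) and Hochschild
homology are among the standard ones, and each operation on these spaces
that derived equivalences respect makes them finer.

Suppose that $A$ is symmetric and that $k$ is perfect of characteristic
$p>0$. K\"ulshammer \cite{Ku} obtained an operation $\kappa_n$ on
$HH_0(A)$ by transposing the $p^n$-th power map of the centre.
Zimmermann \cite{Z07} extended it to maps
$$\kappa_n^{(m),A}:HH_{p^nm}(A)\lra HH_m(A).$$
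His main result \cite[Theorem 1]{Z07} says that the isomorphism $HH_*(F)$
induced by a standard equivalence $F:D^b(A)\to D^b(B)$ conjugates
$\kappa_n^{(m),A}$ to $\kappa_n^{(m),B}$, when $B$ carries the induced
symmetrizing form. Our aim is a simpler proof of this result, with the same
isomorphism and for all $m$, $n$ and $p$.

The original proof passes to an equivalence $F^e$ between derived
categories of bimodules and imports an isomorphism $F^e(A^*)\simeq B^*$
from \cite{Z99}. It factors $\kappa_n^{(m)}$ through duals and Frobenius
twisted duals of Hochschild cohomology, and compares the factors one at a
time. Later work provides other tools. K\"onig, Liu and Zhou \cite{KLZ}
relate the transfer maps in homology and cohomology of symmetric algebras
by duality. Armenta and Keller \cite{AK} show that the cap product is a
derived invariant; see also Buchweitz and Hille \cite{BH} for schemes with a
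tilting object. The shortest proof I can assemble from the literature
combines the theorem of \cite{AK}, the expression of the duality pairing by
the cap product (as in Volkov and Zvonareva \cite{VZ}), Rickard's theorem
that $B$ is again symmetric \cite[Corollary 5.3]{Ri}, and a check that the
transported form is non degenerate.

We need none of these results. Instead we let the equivalence choose
the resolutions. If $X$ and $Y$ are mutually inverse tilting complexes and
$X$ consists of projective bimodules, then $X\otimes_BY$ is a projective
resolution of $A$ and $Y\otimes_AX$ is one of $B$. Modulo commutators these
are the same complex, and the Hochschild cohomology of either algebra acts
on it through the endomorphisms of $X$. This gives a one-line identity,
(\ref{key}) below, from which we read off both that $B$ is symmetric and
that the maps $\kappa_n^{(m)}$ agree. No comparison between $F^e$ and duality
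is needed, and the isomorphisms $X\otimes_BY\simeq A$ and
$Y\otimes_AX\simeq B$ need not satisfy the adjunction identities used in
\cite{AK}. Apart from textbook homological algebra we quote only Rickard's
construction of two-sided tilting complexes and, in order to define
$\kappa_n^{(m)}$, the graded commutativity of the cup product.

The ingredients have a history. Exchanging the two tensor factors is
Zimmermann's own definition of $HH_*(F)$. The device of resolving one factor
as a bimodule appears, for stable equivalences of Morita type, in Pan
\cite[Section 3]{Pan}. Comparing Hochschild cohomology rings through the
self-extensions of a bimodule goes back to Happel \cite{Ha} and Keller
\cite{Ke}. Lemma~\ref{duality} is the usual duality for symmetric algebras,
read as a representability statement in the manner of Bondal and Kapranov
\cite{BK}. For $U=X$, identity (\ref{natural}) is a form of the theorem of
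Armenta and Keller. What this note adds is the arrangement in which that
identity is a sign check and, with $U$ allowed to vary, transports the
symmetrizing form as well.

Section~\ref{resolutions} sets up the two resolutions.
Section~\ref{symmetric} characterises symmetrizing forms.
Section~\ref{kappa} proves the theorem and then compares our form on $B$
with the induced form of \cite{Z07}.

\section{Hochschild constructions and standard equivalences}
\label{resolutions}

\subsection{Hochschild homology and cohomology from any resolution}

Algebras, bimodules and functors are $k$-linear. We write
$V^*=\Hom_k(V,k)$, $A^e=A\otimes_kA^{op}$, and $KA$ for the span of the
commutators of $A$. Complexes are graded homologically and the Koszul sign
rule is in force.

For complexes of bimodules $U$ and $V$ let
$[U,V]^m=H^m(\Hom^\bullet(U,V))$ be the space of homotopy classes of chain
maps which lower the degree by $m$. Let $\cP(A,B)$ be the category of right
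bounded complexes of projective $A$-$B$-bimodules, not necessarily
finitely generated, with graded morphism spaces $[U,V]^*$. For $U$ in
$\cP(A,B)$, the functor $[U,-]^m$ sends quasi-isomorphisms to bijections,
and tensoring with $U$ preserves quasi-isomorphisms. In particular a
quasi-isomorphism between objects of $\cP(A,B)$ is invertible in $\cP(A,B)$.

For a complex $U$ of $A$-$A$-bimodules put
$$U_\natural=U\otimes_{A^e}A=U/\langle au-ua\rangle .$$
A {\em resolution} of $A$ is a quasi-isomorphism $\alpha:P\to A$ with $P$ in
$\cP(A,A)$; terms in negative degrees are allowed. Any resolution is
canonically isomorphic in $\cP(A,A)$ to the bar resolution $\BA$. Hence
$$HH_m(A)=H_m(P_\natural),\qquad HH^m(A)=[P,P]^m,$$
the cup product is composition, and $\alpha$ identifies $H_0(P_\natural)$
with $A/KA$. A class $f\in[U,P]^m$ induces a linear map
$$H_m(U_\natural)\lra H_0(P_\natural)=A/KA,\qquad x\mapsto fx .$$

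\subsection{The resolutions given by a standard equivalence}
\label{standard}

We use the following result of Rickard \cite[Sections 3 and 4]{Ri}.
If $A$ is finite dimensional and $D^b(A)\simeq D^b(B)$ as triangulated
categories, then $B$ is finite dimensional and there is a {\em standard}
equivalence, that is, one of the form $F=Y\otimes_A^{\mathbb L}-$ for a
bounded complex $Y$ of $B$-$A$-bimodules. For every such $F$ there is a
bounded complex $X$ of $A$-$B$-bimodules with
$X\otimes_B^{\mathbb L}Y\simeq A$ in $D^b(A^e)$ and
$Y\otimes_A^{\mathbb L}X\simeq B$ in $D^b(B^e)$.

Passing to projective resolutions, we take $X$ in $\cP(A,B)$, and we take
$Y$ right bounded with terms projective on each side. The terms of $X$ are
projective on each side too, since $k$ is a field. Tensoring a free bimodule
with a term of $X$ or $Y$ therefore gives a projective bimodule; for
instance $(A\otimes_kB)\otimes_BY_j=A\otimes_kY_j$. So the two isomorphisms
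above are represented by resolutions
$$\alpha:P:=X\otimes_BY\lra A,\qquad \beta:Q:=Y\otimes_AX\lra B .$$
We fix any such $\alpha$ and $\beta$, and compute the Hochschild
(co)homology of $A$ from $P$ and that of $B$ from $Q$.

\begin{Lemma}\label{flip}
\begin{enumerate}
\item[(a)] The functors
$$\cP(A,A)\xleftarrow{\;-\otimes_BY\;}\cP(A,B)
\xrightarrow{\;Y\otimes_A-\;}\cP(B,B)$$
are equivalences of graded categories. They send $X$ to $P$ and to $Q$.
\item[(b)] For $U$ in $\cP(A,B)$ the rule
$u\otimes y\mapsto(-1)^{|u||y|}y\otimes u$ defines an isomorphism of
complexes $\rho_U:(U\otimes_BY)_\natural\to(Y\otimes_AU)_\natural$.
For every homogeneous bimodule map $f:U\to X$,
\begin{equation}\label{natural}
\rho_X\circ(f\otimes1)=(1\otimes f)\circ\rho_U .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Quasi-inverses are $-\otimes_AX$ and $X\otimes_B-$. Indeed, each of
the four composites is given by tensoring with $P$ or with $Q$. So $\alpha$
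or $\beta$ gives a natural quasi-isomorphism from it to the identity
functor, and quasi-isomorphisms are invertible in these categories.

(b) Up to the order of the factors, both complexes are the quotient of
$U\otimes_kY$ by the relations $ub\otimes y=u\otimes by$ and
$au\otimes y=u\otimes ya$, and $\rho_U$ is induced by the usual symmetry
$U\otimes_kY\simeq Y\otimes_kU$. Both sides of (\ref{natural}) send
$u\otimes y$ to $(-1)^{(|u|+|f|)|y|}y\otimes f(u)$.
\end{proof}

The isomorphism induced by $F$ on Hochschild homology is
$$HH_m(F):=H_m(\rho_X):HH_m(A)\lra HH_m(B).$$

\begin{Rem}
This is the isomorphism of \cite[Section 1.2]{Z07}. There one starts from
complexes $X'$ and $Y$ with terms projective on each side, and uses the map
$$\BA\otimes_{A^e}(X'\otimes_BY)\lra
(Y\otimes_A\BA\otimes_AX')\otimes_{B^e}B$$
which moves the factor $Y$ to the front. With the Koszul signs written in,
this is $\rho_X$ for the projective resolution $X=\BA\otimes_AX'$ of $X'$.
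By (\ref{natural}) the choice of resolution does not matter.
\end{Rem}

\section{Symmetric algebras and the duality pairing}
\label{symmetric}

A linear form $t$ on $HH_0(A)=A/KA$ gives a bimodule homomorphism
$$\hat t:A\lra A^*,\qquad \hat t(a)(a')=t(aa').$$
We call $t$ {\em symmetrizing} if $\hat t$ is bijective, and $A$ is
{\em symmetric} if it has a symmetrizing form. The next lemma expresses this
condition without mentioning elements of $A$.

\begin{Lemma}\label{duality}
Let $\alpha:P\to A$ be a resolution. A linear form $t$ on $A/KA$ is
symmetrizing if and only if the map
\begin{equation}\label{dual}
[U,P]^m\lra H_m(U_\natural)^*,\qquad f\mapsto\bigl(x\mapsto t(fx)\bigr),
\end{equation}
is bijective for all $U$ in $\cP(A,A)$ and all integers $m$.
\end{Lemma}

\begin{proof}
The adjunction isomorphism
$\Hom^\bullet_{A^e}(U,A^*)\simeq(U_\natural)^*$, which sends $g$ to
$u\mapsto g(u)(1)$, gives
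\begin{equation}\label{adjunction}
[U,A^*]^m\simeq H_m(U_\natural)^* .
\end{equation}
As $\hat t(a)(1)=t(a)$, it turns (\ref{dual}) into composition with
$\hat t\alpha:P\to A^*$. If $\hat t$ is bijective, then $\hat t\alpha$ is a
quasi-isomorphism, so (\ref{dual}) is bijective. Conversely, for $m=0$ and
$U=A^e$ placed in degree $0$, composition with $\hat t\alpha$ is the map
$\hat t$ from $H_0(P)=A$ to $A^*$.
\end{proof}

If $A$ is finite dimensional and $t$ is symmetrizing, the case $U=P$ gives a
non degenerate pairing of finite dimensional spaces
$$HH^m(A)\times HH_m(A)\lra k,\qquad (f,x)_m=t(fx).$$
It comes from $\hat t$ and (\ref{adjunction}), so it is the pairing of
\cite[Section 2]{Z07}.

\section{The higher K\"ulshammer maps}
\label{kappa}

Let $k$ be perfect of characteristic $p>0$, and let $A$ be finite
dimensional with symmetrizing form $t$. Fix $m,n\geq0$ and put $q=p^n$.
We recall the definition from \cite[Section 3]{Z07}.
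The ring $HH^*(A)$ is graded commutative \cite{Ge}. So the elements of
$HH^m(A)$ commute with each other if $p=2$ or $m$ is even, and they all have
square zero otherwise. In either case $f\mapsto f^q$ is additive on
$HH^m(A)$. For $x\in HH_{qm}(A)$ the function $f\mapsto t(f^qx)^{1/q}$ is
therefore linear, and there is a unique element
$\kappa_n^{(m),A}(x)\in HH_m(A)$ with
\begin{equation}\label{definition}
t(f^qx)=t\bigl(f\,\kappa_n^{(m),A}(x)\bigr)^q
\qquad\text{for all }f\in HH^m(A).
\end{equation}
For $m=0$ this is K\"ulshammer's map $\kappa_n$.

\begin{Theorem}[Zimmermann]\label{main}
Let $k$ be a perfect field of characteristic $p>0$, let $A$ be a finite
dimensional $k$-algebra with symmetrizing form $t_A$, and let $B$ be a
$k$-algebra derived equivalent to $A$. Then a standard equivalence
$F:D^b(A)\to D^b(B)$ exists. For every such $F$, the form
$$t_B:=t_A\circ HH_0(F)^{-1}$$
is symmetrizing, and the maps defined by $t_A$ and $t_B$ satisfy
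$$HH_m(F)\circ\kappa_n^{(m),A}\circ HH_{p^nm}(F)^{-1}=\kappa_n^{(m),B}
\qquad\text{for all }m,n\geq0 .$$
\end{Theorem}

\begin{proof}
The existence of $F$ is Rickard's result quoted in Section~\ref{standard}.
We keep the notation of that section, and write $\rho$ for all the
isomorphisms induced on homology by the $\rho_U$. Let $U$ be in $\cP(A,B)$
and let $\ell$ be an integer. By (\ref{natural}) and the definition of $t_B$,
\begin{equation}\label{key}
t_B\bigl((1\otimes f)\,\rho x\bigr)=t_A\bigl((f\otimes1)\,x\bigr)
\qquad\text{for }f\in[U,X]^\ell,\ x\in H_\ell((U\otimes_BY)_\natural).
\end{equation}
By Lemma~\ref{flip}(a), $f\otimes1$ runs bijectively through
$[U\otimes_BY,P]^\ell$ and $1\otimes f$ runs bijectively through
$[Y\otimes_AU,Q]^\ell$. Thus (\ref{key}) identifies the map (\ref{dual}) for
$t_B$ and $Y\otimes_AU$ with the map (\ref{dual}) for $t_A$ and
$U\otimes_BY$, which is bijective. Every object of $\cP(B,B)$ is isomorphic
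to some $Y\otimes_AU$, so $t_B$ is symmetrizing by Lemma~\ref{duality}.

Now take $U=X$, so that $\rho=HH_*(F)$. Let $x\in HH_{qm}(A)$ and put
$x'=\kappa_n^{(m),A}(x)$. Every $g\in HH^m(B)$ is of the form $1\otimes f$
with $f\in[X,X]^m$. Using (\ref{key}) for $f^q$, then (\ref{definition}),
and then (\ref{key}) for $f$, we get
$$t_B(g^q\,\rho x)=t_A\bigl((f\otimes1)^q\,x\bigr)
=t_A\bigl((f\otimes1)\,x'\bigr)^q=t_B(g\,\rho x')^q .$$
So $\rho x'$ satisfies the equation which defines
$\kappa_n^{(m),B}(\rho x)$.
\end{proof}

The proof is complete at this point. The rest of the section compares the
statement with the one in \cite{Z07}.

\begin{Rem}\label{induced}
In \cite{Z07} the form on $B$ is obtained by applying
$Y\otimes_A-\otimes_AX$ to $\hat t_A$ and identifying
$Y\otimes_AA^*\otimes_AX$ with $B^*$. The natural identification is the
evaluation map
$$\gamma:Y\otimes_AA^*\otimes_AX\lra B^*,\qquad
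\gamma(y\otimes\varphi\otimes x)(b)=
(-1)^{|x||y|}\varphi\bigl(\alpha(xb\otimes y)\bigr),$$
and it yields exactly $t_B$. Indeed, under (\ref{adjunction}) the two chain
maps $\gamma\circ(1\otimes\hat t_A\otimes1)$ and $\hat t_B\circ\beta$ from
$Q$ to $B^*$ both correspond to $t_A\circ HH_0(F)^{-1}$, so they are
homotopic. This also shows that $\gamma$ is a quasi-isomorphism. The
isomorphism $F^e(A^*)\simeq B^*$, an input of the original proof, is thus a
consequence of ours.
\end{Rem}

Another identification with $B^*$ gives another symmetrizing form. This
freedom is absorbed by the choice of $\beta$, on which $HH_*(F)$ depends
both here and in \cite{Z07}.

\begin{Cor}
In Theorem~\ref{main}, let $s$ be any symmetrizing form of $B$. Then $\beta$
can be chosen so that $t_B=s$.
\end{Cor}

\begin{proof}
The bimodule automorphism $\hat t_B^{-1}\hat s$ of $B$ is multiplication by
a central unit $z$, so $s(b)=t_B(zb)$. Replacing $\beta$ by $z^{-1}\beta$
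multiplies $HH_0(F):A/KA\to B/KB$ by $z^{-1}$, and so replaces $t_B$ by $s$.
\end{proof}

\begin{Rem}
The two forms do have to be matched. For $A=k$ and $t(a)=ca$ with $c\neq0$
one finds $\kappa_n(x)=c^{-1}(cx)^{1/q}$, which in general depends on $c$.
Perfectness of $k$ is not mentioned in the statement of
\cite[Theorem 1]{Z07}, but it is a standing assumption of that paper, as its
author points out in \cite[Section 1.2.2]{Z11}. We used it only to define
$\kappa_n^{(m)}$. Identity (\ref{key}) and the fact that $t_B$ is
symmetrizing hold over every field.
\end{Rem}

\end{document}
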